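# A short proof that there are small universal posets in the Boolean lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bastide, Groenland and Nenadov proved that some family of at most $2^{2n/3+C\sqrt n}$ subsets of $[n]$, ordered by inclusion, contains every $n$-element poset. We give a one-page proof that uses no external results. Divide $[n]$ into short blocks, and take all sets that are empty or full on roughly half of the blocks or more. This one family is universal. The same proof lowers the exponent from $2/3$ to $1/2+o(1)$.

## 1. Introduction

An *embedding* of a poset $P$ in a set family $\mathcal F$ is a map $f:P\to\mathcal F$ such that $u\le v$ if and only if $f(u)\subseteq f(v)$. A family $\mathcal F\subseteq 2^{[n]}$ is *universal* if every $n$-element poset embeds in it. Write
$$
{\downarrow}v=\{x\in P:x\le v\},\qquad {\uparrow}v=\{x\in P:x\ge v\}.
$$
A *down-set* is a set $S\subseteq P$ with ${\downarrow}v\subseteq S$ for all $v\in S$. The standard embedding $v\mapsto{\downarrow}v$ shows that $2^{[n]}$ is universal.

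### Known results

Hamkins [5] asked how small a poset containing all $n$-element posets can be. Counting gives the lower bound $2^{n/4-o(n)}$; see [2]. The first exponential improvement on the upper bound $2^n$ was the following.

**Theorem A** (Bastide, Groenland and Nenadov [2]). *There is a constant $C$ such that, for every $n\ge1$, some universal family $\mathcal F\subseteq2^{[n]}$ has size at most $2^{2n/3+C\sqrt n}$.*

Their proof balances two constructions. For posets of small width, it uses Dilworth's theorem, one family for each integer partition of $n$, and the Hardy–Ramanujan estimate for the number of partitions. For posets of large width, it encodes an antichain in the middle layer of a small cube and treats the elements below, in and above the antichain separately.

Balogh, Garcia and Sales [1] later constructed a poset of size $2^{n/2+o(n)}$ containing all $n$-element posets. Their proof uses Szemerédi's regularity lemma and an induced embedding lemma. Their host is an abstract poset of labels rather than a subfamily of $2^{[n]}$, so their theorem does not include Theorem A.

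### What is new

Fix an integer $t\ge2$, and put
$$
m=\lceil n/t\rceil,\qquad d=n/t^2 .
$$
Note that $d\le m/2$. Divide $[n]$ into $m$ intervals of length at most $t$, called *blocks*. A set *splits* a block if it contains some but not all of its elements. Let
$$
\mathcal F=\{S\subseteq[n]: S\text{ splits at most }m/2+2d\text{ blocks}\}.
$$

**Theorem 1.** *If $n\ge t^2\,2^{t^4}$, then $\mathcal F$ is universal and $|\mathcal F|\le 2^{n/2+4n/t}$.*

Taking $t=24$ gives $|\mathcal F|\le2^{2n/3}$. For the finitely many smaller $n$, use all of $2^{[n]}$ and choose $C$ accordingly. This proves Theorem A.

Taking $t=\lfloor(\tfrac12\log_2n)^{1/4}\rfloor$ for large $n$ gives a universal subfamily of $2^{[n]}$ of size at most
$$
2^{\,n/2+O(n/(\log n)^{1/4})}.
$$
This recovers the theorem of [1] without the regularity lemma, and with a host inside $2^{[n]}$. It therefore also improves the upper bound for the concluding problem of [2], which asks for the smallest such host.

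Section 2 is the entire proof. It uses no chain decompositions, partition numbers or regular pairs. The idea is to sort the poset by a few greedily chosen down-sets. After sorting, either the standard embedding already lands in $\mathcal F$, or more than half of the blocks together form almost an antichain. In that case a variant of the standard embedding lands in $\mathcal F$.

The variant, Lemma 2, is a simplified form of the embedding in [2, Lemma 3.2] that no longer needs an antichain. The greedy step is in the spirit of the proof of the weak regularity lemma of Frieze and Kannan [4], but here it only counts pairs.

## 2. The proof

**Lemma 2.** *Let $L$ be a down-set of $P$ with no greatest element, and let $U=P\setminus L$. Then*
$$
f(v)=\begin{cases}{\downarrow}v\,\cup\,(U\setminus{\uparrow}v)&\text{if }v\in L,\\ L\,\cup\,(U\setminus{\uparrow}v)&\text{if }v\in U\end{cases}
$$
*is an embedding of $P$ in $2^P$.*

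*Proof.* Both $f(v)\cap L$ and $f(v)\cap U$ grow with $v$, so $u\le v$ implies $f(u)\subseteq f(v)$. Suppose $u\not\le v$. If $v\in U$, then $v\in f(u)\setminus f(v)$. If $u,v\in L$, then $u\in f(u)\setminus f(v)$. If $u\in U$ and $v\in L$, then $f(u)\setminus f(v)$ contains the non-empty set $L\setminus{\downarrow}v$. ∎

*Proof of Theorem 1.* To specify a member of $\mathcal F$, say whether it is empty on, is full on, or splits each block, and then give its intersections with the split blocks. Hence
$$
|\mathcal F|\le3^m\,2^{t(m/2+2d)}\le 2^{\,n/2+3.6n/t+t/2+1.6}\le2^{\,n/2+4n/t}.
$$
Now let $P$ be a poset with $n$ elements.

**Step 1: sort $P$.** Say that a down-set $S$ *separates* the ordered pair $(x,y)$ if $x\notin S$ and $y\in S$. Choose down-sets $S_1,\dots,S_k$ one at a time, for as long as possible, so that each separates more than $d^2$ pairs separated by no earlier one. Then $k\le n^2/d^2=t^4$, so $2^k\le d$.

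Identify $P$ with $[n]$ so that elements lying in exactly the same sets $S_i$ are consecutive. Call a block *pure* if no $S_i$ splits it. There are at most $2^k$ membership patterns, each occupying an interval, so all but at most $d$ blocks are pure.

**Step 2: try the standard embedding.** If ${\downarrow}v\in\mathcal F$ for every $v$, we are done. Otherwise some down-set $S$ splits more than $m/2+2d$ blocks. Let $\mathcal B$ be the set of pure blocks split by $S$. Then
$$
|\mathcal B|>m/2+d\ge2d. \tag{1}
$$
For $X,Y\in\mathcal B$, possibly equal, draw an arrow $X\to Y$ if $x\le y$ in $P$ for some $x\in X$ and $y\in Y$. We claim that *there are at most $d^2$ arrows.*

Given an arrow with witnesses $x\le y$, pick $x'\in X\setminus S$ and $y'\in Y\cap S$. Then $S$ separates $(x',y')$. No $S_i$ does, because $X$ and $Y$ are pure and $S_i$ is a down-set:
$$
y'\in S_i\ \Rightarrow\ y\in S_i\ \Rightarrow\ x\in S_i\ \Rightarrow\ x'\in S_i .
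$$
Different arrows give different pairs $(x',y')$. Since $S$ could not be added to the list in Step 1, the claim follows.

**Step 3: use Lemma 2 instead.** Let
$$
L=\{v\in P:{\downarrow}v\text{ meets at most }d\text{ blocks of }\mathcal B\},\qquad U=P\setminus L .
$$
Clearly $L$ is a down-set. A block of $\mathcal B$ that meets $U$ receives more than $d$ arrows, so $U$ meets at most $d$ blocks of $\mathcal B$. Thus for each $v\in L$, the set ${\downarrow}v\cup U$ meets at most $2d$ blocks of $\mathcal B$. By (1) this set is not all of $P$, so $L$ has no greatest element.

Let $f$ be the embedding from Lemma 2. If $v\in L$, then $f(v)\subseteq{\downarrow}v\cup U$. If $v\in U$, then $P\setminus f(v)\subseteq U$. Either way, $f(v)$ splits at most $2d$ blocks of $\mathcal B$. By (1) there are fewer than $m/2$ other blocks, so $f(v)\in\mathcal F$. ∎

## 3. A remark on constants

Theorems 1 and A are now proved, but the resulting constant $C$ is very large. For readers who want a good bound for every $n$, we add an independent short deduction of Theorem A from Lemma 2. It merges the two constructions of [2] and replaces the factor $2^{C\sqrt n}$ by a polynomial. It uses Dilworth's theorem [3]: a finite poset with no antichain of size $a+1$ can be partitioned into at most $a$ chains.

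**Proposition 3.** *For every $n\ge1$ there is a universal subfamily of $2^{[n]}$ of size at most $(n+2)^4\,2^{2n/3}\le 2^{2n/3+8\sqrt n}$.*

*Proof.* Consider non-negative integers $a,p,q,r$ with $a+p+2q+3r=n$ and $p+q\le2a$. Divide $[n]$ into $[a]$ followed by $p$, $q$ and $r$ intervals of lengths $1$, $2$ and $3$ respectively. Take all sets that meet $[a]$ in $0$, $1$ or $a$ elements and meet each other interval in a possibly empty initial segment. There are at most $(a+2)2^p3^q4^r$ such sets, and
$$
(2^p3^q4^r)^3\le2^{3p+5q+6r}=2^{2(n-a)+p+q}\le2^{2n}.
$$
So the union $\mathcal G$ over the at most $(n+1)^3$ choices of $(a,p,q,r)$ satisfies the size bound.

The choice with $a=1$ and $p+q\le1$ puts all initial segments of $[n]$ in $\mathcal G$, so the $n$-element chain embeds. Any other $n$-element poset $P$ has a largest antichain $A$ of size $a\ge2$. Apply Lemma 2 with $L=\bigcup_{x\in A}{\downarrow}x$. Then $f(v)\cap A$ is $\varnothing$, $\{v\}$ or $A$.

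Partition each of $L\setminus A$ and $U$ into at most $a$ chains. Cut every chain into pieces of size $3$ and at most one smaller piece, so that there are at most $2a$ smaller pieces in all. Since $f(v)$ meets $L$ in a down-set of $L$ and $U$ in a down-set of $U$, it meets every piece in an initial segment. Number $A$ first, and then the pieces in order of size, each from bottom to top. Every $f(v)$ then lies in $\mathcal G$. ∎
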